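\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\dbar}{\overline{\delta}}
\newcommand{\rbar}{\overline{\rho}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\err}{err}
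\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Optimal finite approximations of continuous-time diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A behavioural pseudometric should measure the error made when a system is replaced by a finite one. We study this error for the pseudometric that Chen, Clerc and Panangaden defined for diffusions. It is the limit of pseudometrics $\delta_n$, where $\delta_n$ compares two states on all formulas of modal depth $n$. Every diffusion can be approximated by finite Markov chains at each fixed depth. However, as soon as its observable is random, it cannot be approximated at all depths at once.

Our main theorem gives the exact trade-off between depth and size. For an elliptic diffusion on a compact manifold with a non-constant Lipschitz observable, the best chain with $N$ states has error of order $\min\{1,\sqrt n\,N^{-1/k}\}$, for all $N$ and all $n$ beyond a fixed threshold. The integer $k$ is the dimension of the state space modulo behavioural equivalence. The lower bound holds for arbitrary chains, and a single chain attains it at all depths. As a consequence, dividing each formula by the square root of its depth gives a continuous pseudometric with the same kernel, in which finite chains converge at the optimal rate $N^{-1/k}$.
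\end{abstract}

\section{Introduction}

Two states of a probabilistic system are bisimilar when each can match the transitions of the other with equal probabilities~\cite{LS}. The slightest perturbation destroys this equivalence. For that reason, Desharnais et al.~\cite{DGJP04} and van Breugel and Worrell~\cite{vBW} replaced it by a pseudometric: the largest difference between the values that a formula of a real-valued logic takes at the two states. Much of the usefulness of this pseudometric comes from an approximation theorem. In discrete time, a Markov process on a continuous space is a limit of finite ones~\cite{DGJP03}, and the cost of merging nearby states can be bounded~\cite{FPP}. One may therefore compute on a finite model and transfer the answer.

In~\cite{CCP23}, Chen, Clerc and Panangaden brought these pseudometrics to diffusions, which have no next step. They build an increasing sequence of pseudometrics $\delta_n$ by optimal transport, and show that its limit $\dbar$ is characterized by a logic with a modality $\langle t\rangle$ for letting time $t$ pass. They also define a larger pseudometric from trajectories (see also~\cite{CCP25b}). In~\cite{CCP25a} they extend $\dbar$ to processes with jumps, with the stated motivation of quantifying the error of discretization. These papers construct and characterize the pseudometrics, but do not say how large that error is.

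Our goal is to answer the following question: \emph{how close to a diffusion can a continuous-time Markov chain with $N$ states be?} The chain may have any rates and any observable, and its states need not be points of the original space. The pseudometric $\delta_n$ corresponds to the formulas with at most $n$ nested modalities, and the answer depends on $n$.

\begin{enumerate}
\item For every diffusion and every $n$, finite chains come arbitrarily close in $\delta_n$. In $\dbar$ they do not: the distance to any finite chain is at least a discounted variance of the observable.
\item Our main result (Theorem~\ref{thm:main}) describes the passage from one situation to the other. For a smooth elliptic diffusion on a compact connected manifold, with a non-constant Lipschitz observable, the least $\delta_n$-distance from a state to a chain with $N$ states is
\[
\min\bigl\{1,\ \sqrt n\,N^{-1/k}\bigr\}
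\]
up to constant factors, for all $N\geq1$ and all $n\geq n_0$. Here $k$ is the dimension of the quotient by behavioural equivalence, which may be far smaller than the dimension of the manifold. In other words, reproducing all formulas of depth $n$ within a small $\epsilon$ takes $\Theta\bigl((\sqrt n/\epsilon)^k\bigr)$ states.
\item It follows that $\sup_{n\geq1}\delta_n/\sqrt n$ is a behavioural pseudometric with a sharp approximation theorem. No smaller power of $n$ gives the same rate.
\end{enumerate}

Approximating diffusions by Markov chains is a classical subject~\cite{KD}, and Wasserstein rates for the laws at a fixed time are known for particular schemes, see for instance~\cite[Appendix A]{BC}. Such estimates control a single modality, and $N^{-1/k}$ is the familiar rate for quantizing a single distribution~\cite{GL}. On a fixed time grid there are upper bounds in which the errors of the stages are added~\cite{PP}, or added in squares~\cite{PS}. Our formulas, however, choose their own times, and choose them differently in different branches.

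The closest work on the qualitative side is that of Bartl et al.~\cite{BBPSZ}. They observe that Donsker's theorem fails for the strict adapted Wasserstein distance, and they recover it by relaxing causality. Item~1 is the counterpart of this phenomenon for $\dbar$. He and Yuan~\cite{HY} obtain quantization rates for the relaxed distance, where size means the number of trajectories and the rates are logarithmic. We know of no earlier result that determines the number of \emph{states} needed in a behavioural pseudometric for diffusions, or its dependence on the depth.

The two halves of the main theorem need different ideas. For the upper bound, the errors of successive modalities have to add in squares, on a quotient that is in general singular and has no notion of a centred error. We get around this by comparing the chain with the diffusion run for a random time. For the lower bound, the difficulty is that an arbitrary chain could spend its time where its states are densely packed. We exclude this with a discrete form of the Aleksandrov--Bakelman--Pucci--Krylov estimate.

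\paragraph*{Organization of the paper:}
Section~\ref{sec:background} collects the known results that we use, and Section~\ref{sec:processes} introduces the processes and pseudometrics. Section~\ref{sec:general} treats arbitrary diffusions. We then turn to elliptic diffusions. We define $k$ in Section~\ref{sec:dimension}, prove the upper bound in Section~\ref{sec:upper} and prove the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:main} puts them together.

\section{Mathematical background}
\label{sec:background}

We write $\mu f$ for $\int f\,\dee\mu$. For a kernel $P$, we write $P(x)$ for the measure $P(x,\cdot)$ and $\mu P$ for $\int P(x)\,\mu(\dee x)$. The results in this section are known or are direct consequences of known results. Appendix~\ref{app:background} derives the forms stated here from the literature.

\subsection{Optimal transport theory}

For a bounded continuous cost $m\geq0$ on a Polish space, $W(m)(\mu,\nu)$ is the minimum of $\int m\,\dee\gamma$ over the couplings $\gamma$ of $\mu$ and $\nu$. An optimal coupling can be chosen measurably in $(\mu,\nu)$~\cite[Corollary 5.22]{Vil}. We use two forms of Kantorovich duality~\cite[Theorem 5.10]{Vil}. If $m$ is a $1$-bounded pseudometric, then
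\[
W(m)(\mu,\nu)=\sup_{h\in\cH(m)}|\mu h-\nu h|,
\]
where $\cH(m)$ is the set of $[0,1]$-valued functions with $|h(x)-h(y)|\leq m(x,y)$. For a general continuous cost on a compact space,
\begin{equation}\label{eq:duality}
W(m)(\mu,\nu)=\sup_{\phi\text{ continuous}}(\nu\psi-\mu\phi),
\qquad\text{where }\psi(z)=\min_w\bigl(\phi(w)+m(w,z)\bigr).
\end{equation}

\subsection{Heat kernels}
\label{sec:heat}

Let $M$ be a compact connected smooth Riemannian manifold without boundary, with dimension $d$ and distance $\rho$. Let $L=\Delta+V$, where $\Delta$ is the Laplace--Beltrami operator and $V$ is a smooth vector field. Every smooth elliptic diffusion generator has this form for some Riemannian metric. Let $P_t=e^{tL}$ and let $p_t(x,y)$ be its density, which is smooth and positive. We fix $r_0>0$ smaller than the injectivity radius and put $\|f\|_{C^l}=\max_{i\leq l}\sup|\nabla^if|$.

The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line. They may depend on the diffusion, its observable and the discount factor, but never on the depth or on the approximating chain.

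\begin{proposition}\label{prop:heat}
Write $\rho=\rho(x,y)$.
\begin{enumerate}
\item $4t\log p_t(x,y)\to-\rho^2$ uniformly as $t\to0$.
\item $p_t(x,y)\leq Ct^{-d/2}e^{-\kappa\rho^2/t}$ for $t\leq1$. For each $A$ there is $\kappa_A>0$ such that $p_t(x,y)\geq\kappa_At^{-d/2}$ whenever $t>0$ and $\rho\leq A\sqrt t$.
\item $|\nabla_x^lp_t(x,y)|\leq C(1+t^{-1/2}+\rho/t)^l\,p_t(x,y)$ for $l\leq6$ and $t>0$.
\item For smooth $f$, $\|P_tf\|_{C^6}\leq C\|f\|_{C^8}$ for all $t\geq0$, and $P_tf\to f$ in $C^1$ as $t\to0$.
\end{enumerate}
\end{proposition}

The first of the next two estimates comes from the Kendall--Cranston coupling~\cite{Ken,Cra}, and the second is due to Kuwada~\cite{Kuw}.

\begin{proposition}\label{prop:transport}
\leavevmode
\begin{enumerate}
\item There is a metric $\rho'$ with $\kappa\rho\leq\rho'\leq\rho$ and $W(\rho')(P_t(x),P_t(y))\leq\rho'(x,y)$ for all $t\geq0$.
\item For $0\leq t\leq1$ and $s\geq0$,
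\[
W(\rho^2)(P_t(x),P_s(y))\leq(1+Ct)\rho(x,y)^2+C(\sqrt s-\sqrt t)^2 .
\]
\end{enumerate}
\end{proposition}

We also need the semiconcavity of the squared distance.

\begin{lemma}\label{lem:semiconcave}
For all $w,y\in M$ there is a smooth $f$ such that $f(y)=0$, $\|f\|_{C^8}\leq C$ and $\rho(w,\cdot)^2\leq\rho(w,y)^2+f$ on $M$.
\end{lemma}

\subsection{Martingales}

Burkholder's weak-type inequality~\cite[Theorem 3.1]{Bur} states that a real martingale $(Z_j)_{j\leq m}$ satisfies
\begin{equation}\label{eq:burkholder}
\PP\Bigl(\sum_{j<m}(Z_{j+1}-Z_j)^2>\lambda^2\Bigr)\leq\frac{3\,\EE|Z_m|}{\lambda}\qquad(\lambda>0).
\end{equation}

\section{The processes we compare: diffusions and finite chains}
\label{sec:processes}

\subsection{Definition of the processes}

\begin{definition}
A \emph{process} is a Feller--Dynkin semigroup $(P_t)$ without loss of mass on a locally compact Polish space $E$, together with a continuous observable $\obs:E\to[0,1]$.
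\begin{itemize}
\item As in~\cite{CCP23}, it is a \emph{diffusion} if its trajectories are continuous and their law $\PP^x$ is weakly continuous in the starting point $x$.
\item It is an \emph{elliptic diffusion} if $E=M$ and $P_t$ are as in Section~\ref{sec:heat}, and $\obs$ is Lipschitz and not constant.
\item It is a \emph{finite chain} if its state space is finite. We then write $S$ for the state space and $Q_t$ for the semigroup.
\end{itemize}
\end{definition}

To compare a state of a diffusion with a state of a chain, we work in the disjoint union $E\sqcup S$, which is again a process. When $S$ is built from points of $E$, we write $\hat a$ for the state of the chain that corresponds to the point $a$.

\subsection{The pseudometrics and their logic}

Fix a discount factor $0<c<1$, which we omit from the notation. Following~\cite{CCP23,CCP25a}, define
\[
\delta_0(x,y)=|\obs(x)-\obs(y)|,\qquad
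\delta_{n+1}(x,y)=\sup_{t\geq0}c^t\,W(\delta_n)(P_t(x),P_t(y)),\qquad
\dbar=\sup_n\delta_n .
\]
It is shown there that the $\delta_n$ form an increasing sequence of continuous $1$-bounded pseudometrics. Their values on $E$ do not change when a chain is adjoined. By duality,
\begin{equation}\label{eq:step}
h\in\cH(\delta_n)\quad\Longrightarrow\quad c^tP_th\in\cH(\delta_{n+1})\ \text{ for all }t\geq0.
\end{equation}

The logic $\Lambda$ of~\cite{CCP23} has the grammar
\[
f:=q\mid\obs\mid\min\{f_1,f_2\}\mid1-f\mid f\ominus q\mid\langle t\rangle f,
\]
with rational $q\in[0,1]$ and rational $t\geq0$. Here $f\ominus q=\max\{0,f-q\}$ and $\langle t\rangle f=c^tP_tf$. The \emph{depth} of a formula is its largest number of nested modalities. The logical characterization of $\dbar$ holds level by level, as we check in Appendix~\ref{app:processes}.

\begin{lemma}\label{lem:depth}
$\delta_n(x,y)=\sup\{|f(x)-f(y)|:f\in\Lambda\text{ has depth at most }n\}$.
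\end{lemma}

\begin{definition}
For a state $x$ of a diffusion, $\err_n(x,N)$ is the infimum of $\delta_n(x,a)$ over all states $a$ of all chains with at most $N$ states.
\end{definition}

\subsection{Couplings along a time grid}

Both of our lower bounds start by unfolding the definition of $\delta_n$.

\begin{lemma}\label{lem:grid}
Let $x\in E$, $a\in S$, $m\leq n$ and $0=t_0<\dots<t_m$. There is a sequence $(X_j,Y_j)_{j\leq m}$ in $E\times S$, starting at $(x,a)$, with the following properties. Given the joint past $\cF_j$, the laws of $X_{j+1}$ and $Y_{j+1}$ are $P_{t_{j+1}-t_j}(X_j)$ and $Q_{t_{j+1}-t_j}(Y_j)$. Moreover,
\[
c^{t_m}\,\EE\,\delta_{n-m}(X_m,Y_m)\leq\delta_n(x,a).
\]
\end{lemma}

\begin{proof}
Draw $(X_{j+1},Y_{j+1})$ from a measurably chosen coupling of the two laws that is optimal for $\delta_{n-j-1}$. By the definition of $\delta_{n-j}$, the sequence $c^{t_j}\delta_{n-j}(X_j,Y_j)$ is a supermartingale.
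\end{proof}

\section{Approximating an arbitrary diffusion}
\label{sec:general}

In this section the diffusion is arbitrary. We show that the limits $N\to\infty$ and $n\to\infty$ do not commute.

\subsection{At a fixed depth}

\begin{proposition}\label{prop:fixed}
For every state $x$ of a diffusion and every $n$, $\err_n(x,N)\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Metrize the one-point compactification of $E$. For $h>0$, choose a finite set $S_h\subset E$ containing $x$ and a Borel map $\pi_h:E\to S_h$ that moves points by at most $h$. Consider the chain on $S_h$ that jumps at rate $1/\tau$ according to the kernel $f\mapsto P_\tau(f\circ\pi_h)$.

Functions in $C_0(E)$ are uniformly continuous. So for $f\in C_0(E)$, the semigroup of this chain applied to $f$ approaches $e^{t(P_\tau-I)/\tau}f$ as $h\to0$. The latter tends to $P_tf$ as $\tau\to0$, by strong continuity and the law of large numbers. Both limits are uniform in the state and in bounded $t$. Since $C_0(E)$ is separable, a diagonal choice gives chains $(S_i,Q^i)$ such that
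\begin{equation}\label{eq:weak}
Q^i_{t_i}(a_i)\to P_t(z)\text{ weakly on }E\quad\text{whenever }a_i\in S_i,\ a_i\to z\in E,\ t_i\to t,
\end{equation}
and likewise along subsequences. The convergence is weak, and not only vague, because the limit is a probability measure.

We show by induction on $n$ that $\max_{a\in S_i\cap K}\delta_n(a,\hat a)\to0$ for every compact $K\subset E$. This is trivial for $n=0$. Suppose that it holds for $n$ and fails for $n+1$. As $c<1$, there is then a subsequence with $a_i\to z$ and $t_i\to t<\infty$ along which $W(\delta_n)(P_{t_i}(a_i),Q^i_{t_i}(\hat a_i))$ stays away from $0$. Let $\mu_i$ be $Q^i_{t_i}(a_i)$ viewed on $E$. This transport cost is at most
\[
W(\delta_n)(P_{t_i}(a_i),\mu_i)+\int\delta_n(b,\hat b)\,\mu_i(\dee b).
\]
The first term tends to $0$ because $\delta_n$ is continuous and, by~\eqref{eq:weak}, both measures tend to $P_t(z)$. The second tends to $0$ by tightness and the induction hypothesis. This is a contradiction. Taking $K=\{x\}$ concludes the proof.
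\end{proof}

\subsection{At all depths at once}

The obstruction is that a continuous martingale is orthogonal to every martingale of finite variation.

\begin{theorem}\label{thm:nogo}
Let $x$ be a state of a diffusion and $a$ a state of a finite chain. For every $T>0$,
\[
\dbar(x,a)\geq c^T\bigl(P_T(\obs^2)(x)-(P_T\obs(x))^2\bigr).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:grid} with $n=m$ and $t_j=jT/m$. Then $G_j=P_{T-t_j}\obs(X_j)$ and $Z_j=Q_{T-t_j}\obs(Y_j)$ are martingales in the same filtration, and $c^T\EE|G_m-Z_m|\leq\dbar(x,a)$. We have
\[
|\Cov(G_m,Z_m)|=\Bigl|\sum_j\EE(G_{j+1}-G_j)(Z_{j+1}-Z_j)\Bigr|
\leq\Bigl\|\max_j|G_{j+1}-G_j|\Bigr\|_2\,\Bigl\|\sum_j|Z_{j+1}-Z_j|\Bigr\|_2 .
\]
Each factor depends on only one of the two processes. The first tends to $0$ as $m\to\infty$, because the trajectories and the map $(s,z)\mapsto P_s\obs(z)$ are continuous. The second is bounded in $m$, because the sum is at most the number of jumps before time $T$ plus $T\sup_s\|\partial_sQ_s\obs\|_\infty$. Since $|G_m-\EE G_m|\leq1$,
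\[
\Var G_m=\Cov(G_m,G_m-Z_m)+o(1)\leq c^{-T}\dbar(x,a)+o(1).
\]
The left-hand side is the variance in the statement.
\end{proof}

\begin{remark}
The trajectory logic of~\cite{CCP23} can be interpreted on finite chains and expresses every formula of $\Lambda$. Theorem~\ref{thm:nogo} therefore also holds for the pseudometric defined by that logic.
\end{remark}

\section{The behavioural dimension}
\label{sec:dimension}

From here to the end of Section~\ref{sec:lower}, we fix an elliptic diffusion. We first need to understand what a chain has to imitate, namely the state space modulo behavioural equivalence.

Write $x\sim y$ if $\dbar(x,y)=0$, and $[x]$ for the class of $x$, which is a closed set. A function is \emph{invariant} if it is constant on classes. Let $\cA$ be the algebra of continuous invariant functions and $\cA^\infty$ the subalgebra of smooth ones.

\begin{lemma}\label{lem:algebra}
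The functions that are Lipschitz for some $\delta_n$ are uniformly dense in $\cA$. For $t>0$ we have $P_t\cA\subset\cA^\infty$. The algebra $\cA^\infty$ separates classes.
\end{lemma}

\begin{proof}
These Lipschitz functions form a unital subalgebra of $\cA$. It contains the functions $\delta_n(\cdot,z)$, which separate classes, so it is dense by the Stone--Weierstrass theorem. By~\eqref{eq:step} it is stable under $P_t$, hence so is $\cA$. Finally, $P_tf$ is smooth and tends to $f$ as $t\to0$.
\end{proof}

The next lemma says that the classes are equidistant. Equidistance of the level sets of algebras preserved by the Laplacian is known on spheres~\cite{MR} and on compact homogeneous spaces~\cite{LMR}. The statement that we need follows quickly from Varadhan's formula.

\begin{lemma}\label{lem:equidistant}
The function $\rbar(x,y)=\rho(x,[y])$ depends only on $[x]$ and $[y]$, and is a metric on $M/{\sim}$. Furthermore, $\dbar\leq C\rbar$ on $M$.
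\end{lemma}

\begin{proof}
The function $f=\sum_n2^{-n}\delta_n(\cdot,y)$ lies in $\cA$ and vanishes exactly on $[y]$. For $\epsilon>0$, let $g=(\epsilon-f)^+\in\cA$. Proposition~\ref{prop:heat}(1) gives
\[
\lim_{t\to0}4t\log P_tg(x)=-\rho(x,\{f<\epsilon\})^2 .
\]
The left-hand side is invariant in $x$. Letting $\epsilon\to0$ and using compactness, we see that $\rho(x,[y])$ is invariant in $x$. It is thus the distance between the sets $[x]$ and $[y]$, and this distance is attained from every point of $[x]$. The axioms of a metric follow.

Since $\obs$ is Lipschitz, $\delta_0\leq C\rho'$. By Proposition~\ref{prop:transport}(1) and induction, $\delta_n\leq C\rho'$ for all $n$, with the same constant. So $\dbar\leq C\rho$, and we may replace $y$ by the point of $[y]$ nearest to $x$.
\end{proof}

\begin{definition}
The \emph{behavioural dimension} of the diffusion is
\[
k=\max_{x\in M}\ \dim\{\nabla f(x):f\in\cA^\infty\}.
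\]
\end{definition}

As $\obs$ is not constant, $1\leq k\leq d$. We fix a point $x_0$ and functions $f_1,\dots,f_k\in\cA^\infty$ whose gradients at $x_0$ are independent.

\begin{proposition}\label{prop:cover}
The space $(M/{\sim},\rbar)$ has Hausdorff dimension $k$. For $0<h\leq1$, it has an $h$-dense subset with at most $Ch^{-k}$ points.
\end{proposition}

\begin{proof}
Near $x_0$, the level set of $(f_1,\dots,f_k)$ through $x_0$ is a connected submanifold $\Sigma$ of codimension $k$. By the maximality of $k$, the gradient of any $f\in\cA^\infty$ is a combination of the $\nabla f_i$ near $x_0$. So $f$ is constant on $\Sigma$, and $\Sigma\subset[x_0]$ by Lemma~\ref{lem:algebra}.

Take any class and a point $z$ of it nearest to $x_0$. Write $z=\exp_{x_0}v$ with $|v|=\rho(x_0,z)$. By Lemma~\ref{lem:equidistant}, $x_0$ is a point of $[x_0]$, and hence of $\Sigma$, nearest to $z$. By the first variation formula, $v$ is normal to $\Sigma$. Thus $v\mapsto[\exp_{x_0}v]$ is a Lipschitz map from a ball in the $k$-dimensional normal space \emph{onto} $M/{\sim}$. This gives the $h$-dense set and bounds the dimension by $k$.

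Conversely, $(f_1,\dots,f_k)$ is a Lipschitz map from $M/{\sim}$ to $\R^k$ whose image has interior points.
\end{proof}

\begin{example}
Consider Brownian motion on the $d$-sphere, observed through its height. Points of equal height are equivalent by symmetry, so $k=1$ for every $d$. Now consider Brownian motion on $(\R/2\pi\mathbb Z)^d$ with $\obs(x)=\frac12+\frac1{2d}\sum_{j=1}^d\cos(jx_j)$. The summands decay at different rates under $P_t$, so each of them is invariant. Here $k=d$, although a single number is observed.
\end{example}

\section{Building the chain}
\label{sec:upper}

For a small $\tau>0$, we build a chain that jumps at rate $1/\tau$ on a net of mesh about $\sqrt\tau$ in $M/{\sim}$. One modality then costs about $\sqrt\tau$, so the triangle inequality would give an error $n\sqrt\tau$. To obtain $\sqrt{n\tau}$, we show that one modality adds only $C\tau$ to the \emph{squared} distance (Proposition~\ref{prop:key}).

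By~\eqref{eq:duality}, this is a statement about the following test functions. A \emph{potential} is a function
\[
\psi(z)=\min_w\bigl(\phi(w)+\rbar(w,z)^2\bigr)=\min_w\bigl(\phi(w)+\rho(w,z)^2\bigr),\qquad\phi\in\cA .
\]
The first expression shows that $\psi\in\cA$. The second, with Lemma~\ref{lem:semiconcave}, shows that for every $y$ there is a smooth $f$ with
\begin{equation}\label{eq:touch}
f(y)=0,\qquad\|f\|_{C^8}\leq C,\qquad\psi\leq\psi(y)+f .
\end{equation}
Potentials have kinks, and at a kink the chain and the diffusion can differ by $\sqrt\tau$ rather than $\tau$. We will instead bound the chain from above by the diffusion run for a slightly different, random time. By Proposition~\ref{prop:transport}(2), such a change of time is cheap.

\subsection{Kernels with heavy tails}

Let $U$ have density $3(1+u)^{-4}$ on $[0,\infty)$, so that $\EE U^{5/2}<\infty$. For integers $j\geq2$, define
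\[
K_j=\EE\,P_{\tau(j+U)},
\]
and let $q_j(x,y)$ be its density. Note that $P_\tau K_j=K_{j+1}$. Unlike $p_t$, the density $q_j$ varies slowly even in its tails.

\begin{lemma}\label{lem:tails}
There is a constant $C_0\geq3$ such that, for $2\leq j\leq3/\tau$ and $1\leq l\leq6$,
\[
|\nabla_x^lq_j|\leq\lambda_j^l\,q_j,\qquad\text{where }\lambda_j=C_0\sqrt{\frac{\log j}{j\tau}}\geq1 .
\]
\end{lemma}

\begin{proof}
Fix $x,y$. Put $\rho=\rho(x,y)$, $s=j\tau\leq3$ and $b=A\log j$, where $A\geq2$ is a constant chosen below. The density $q_j$ averages $p_t$ over times $t\geq s$. If $t\geq1$ or $\rho/t\leq\sqrt{b/s}$, Proposition~\ref{prop:heat}(3) gives $|\nabla_x^lp_t|\leq C(b/s)^{l/2}p_t$. These times contribute at most $C(b/s)^{l/2}q_j$.

Suppose that there are other times $t$. Then $\rho^2>bs$, and $v=\rho\sqrt{b/s}$ satisfies $\rho^2/t>v>b$ and $v^2\geq\rho^2/s$. With $\kappa$ as in Proposition~\ref{prop:heat}(2) and $A\geq12/\kappa$, we get for these times
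\[
|\nabla_x^lp_t|\leq Ct^{-l/2}\rho^{-d}\Bigl(\frac{\rho^2}{t}\Bigr)^{(l+d)/2}e^{-\kappa\rho^2/t}
\leq Cs^{-l/2}\rho^{-d}e^{-\kappa v/2}
\leq Cs^{-l/2}\rho^{-d}j^{-3}v^{-6}.
\]
Here $j^{-3}v^{-6}\leq(\tau/\rho^2)^3$. On the other hand, $\tau U\in[\rho^2,2\rho^2]$ with probability at least a constant times $(\tau/\rho^2)^3$, and in that case $\tau(j+U)\in[\rho^2,3\rho^2]$. The lower bound in Proposition~\ref{prop:heat}(2) thus gives $(\tau/\rho^2)^3\rho^{-d}\leq Cq_j$. So the remaining times contribute at most $Cs^{-l/2}q_j$.
\end{proof}

\subsection{The law of a jump}

A jump will match the diffusion up to moments of order four, as in positive cubature~\cite{Tch}. It will also contain a small heavy-tailed part.

\begin{lemma}\label{lem:jump}
There are constants $\epsilon_0,C_1>0$ such that, for each integer $j_0\geq2$, there are $\theta\in(0,1)$ and $\tau_0>0$ with the following property. Let $\tau\leq\tau_0$ and let $F\subset M$ be finite and $\epsilon_0\sqrt\tau$-dense. For each $y\in M$ there is a probability measure $\Pi_y$ on $F$ such that:
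\begin{enumerate}
\item[(a)] if $f>0$ is smooth, $1\leq\lambda\leq\tau^{-1/2}$ and $|\nabla^lf|\leq\lambda^lf$ on $M$ for $l\leq6$, then
\[
\Pi_yf\geq\bigl(1-C_1(\lambda^2\tau)^{5/2}\bigr)P_\tau f(y);
\]
\item[(b)] $|\Pi_yf-P_\tau f(y)|\leq3C_1\tau^{5/2}\|f\|_{C^6}$ for every smooth $f$;
\item[(c)] $\Pi_y\psi\leq\theta K_{j_0}\psi(y)+(1-\theta)\psi(y)+C\tau$ for every potential $\psi$, where $C$ may depend on $j_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} For $u\in\R^d$, let $\Phi(u)$ be the vector of all monomials in $u$ of degrees $1$ to $4$. Let $g$ be its mean under the centred Gaussian law with covariance $2I$. No non-zero non-negative polynomial has Gaussian mean zero, so $g$ is interior to the convex hull of $\Phi(\R^d)$. Hence there are finitely many points $u_i$ and $\epsilon_0>0$ such that the convex hull of the $\Phi(u_i')$ contains the ball $B(g,\epsilon_0)$ whenever $|u_i'-u_i|\leq2\epsilon_0$ for all $i$.

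Let $\xi_y(z)\in\R^d$ be normal coordinates at $y$ if $\rho(y,z)\leq r_0$, and $0$ otherwise. Put $\Phi_y=\Phi(\xi_y/\sqrt\tau)$. For small $\tau$, there are points $z_i\in F$ near $y$ with $|\xi_y(z_i)/\sqrt\tau-u_i|\leq2\epsilon_0$. Therefore:
\begin{equation}\label{eq:cubature}
\text{each vector of }B(g,\epsilon_0)\text{ equals }\nu\Phi_y\text{ for a probability measure }\nu\text{ on }F\cap\overline B(y,C\sqrt\tau).
\end{equation}

Applying this to $g$ gives, for each $z$, a probability measure $R(z)$ on $F\cap\overline B(z,C\sqrt\tau)$ under which $\exp_z^{-1}$ has mean zero. These two conditions on the pair $(z,R(z))$ are closed, so $R$ can be chosen Borel. By Taylor's formula and~\eqref{eq:touch},
\begin{equation}\label{eq:round}
|Rf-f|\leq C\tau\|f\|_{C^2}\ \text{ for smooth }f,\qquad R\psi\leq\psi+C\tau\ \text{ for potentials }\psi.
\end{equation}

Let $\mu_y=K_{j_0}(y)R$. By Proposition~\ref{prop:heat}(2), the fifth moment of $\rho(y,\cdot)$ under $P_t(y)$ is at most $Ct^{5/2}$. So the integral of $(1+\rho(y,\cdot)/\sqrt\tau)^5$ against $\mu_y$ is bounded in terms of $j_0$, uniformly in $y$ and $\tau$. Choose $\theta$ such that $\theta$ times this bound is at most $\epsilon_1$, a small constant depending only on $\epsilon_0$ and $d$.

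Let $\cT=1+\tau L+\frac12\tau^2L^2$. For a monomial $\xi_y^\alpha$, the number $L^i\xi_y^\alpha(y)$ is zero if $2i<|\alpha|$, agrees with its value for the Euclidean Laplacian if $2i=|\alpha|$, and is always bounded. Hence $\cT\Phi_y(y)=g+O(\sqrt\tau)$ uniformly in $y$. For small $\epsilon_1$ and $\tau$, the vector $(\cT\Phi_y(y)-\theta\mu_y\Phi_y)/(1-\theta)$ thus lies in $B(g,\epsilon_0)$. Let $\nu_y$ represent it as in~\eqref{eq:cubature}, and set
\[
\Pi_y=\theta\mu_y+(1-\theta)\nu_y .
\]
For every polynomial $\mathsf p$ of degree at most $4$, we then have
\begin{equation}\label{eq:moments}
\Pi_y(\mathsf p\circ\xi_y)=\cT(\mathsf p\circ\xi_y)(y),\qquad\text{and also}\qquad\int\rho(y,z)^5\,\Pi_y(\dee z)\leq C\tau^{5/2},
\end{equation}
with $C$ independent of $j_0$.

\emph{Proof of (a).} Let $\mathsf p$ be the Taylor polynomial of degree $4$ of $f\circ\exp_y$. We claim that
\[
f(z)\geq\mathsf p(\xi_y(z))-C(\lambda\rho(y,z))^5f(y)\qquad\text{for all }z\in M.
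\]
If $\rho(y,z)\leq\min\{r_0,1/\lambda\}$, this is Taylor's formula, because $f\leq e\,f(y)$ along the geodesic from $y$ to $z$. Otherwise $\lambda\rho(y,z)\geq\min\{r_0,1\}$, and the right-hand side is negative for large $C$. The operator $\cT$ has order $4$, so $\cT(\mathsf p\circ\xi_y)(y)=\cT f(y)$, and~\eqref{eq:moments} gives
\[
\Pi_yf\geq\cT f(y)-C(\lambda^2\tau)^{5/2}f(y).
\]
Next, $|L^if|\leq C\lambda^{2i}f$ for $i\leq3$. For $i=1$ this gives $\kappa f(y)\leq P_tf(y)\leq Cf(y)$ when $t\leq\tau$. For $i=3$, Taylor's formula in time then gives $|P_\tau f(y)-\cT f(y)|\leq C(\lambda^2\tau)^3f(y)$. These estimates prove (a), with $C_1$ independent of $j_0$.

\emph{Proof of (b).} Apply (a) with $\lambda=1$ to the two functions $2\|f\|_{C^6}\pm f$.

\emph{Proof of (c).} By~\eqref{eq:round}, $\mu_y\psi\leq K_{j_0}\psi(y)+C\tau$. With $f$ as in~\eqref{eq:touch},
\[
(1-\theta)\nu_y\psi\leq(1-\theta)\psi(y)+\Pi_yf-\theta\mu_yf .
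\]
Since $|P_tf(y)|\leq Ct$, the last two terms are $O(\tau)$ by (b) and~\eqref{eq:round}.
\end{proof}

\subsection{Definition of the chain}

The numbers $\lambda_j^2\tau=C_0^2(\log j)/j$ and $\eta_j=C_1(\lambda_j^2\tau)^{5/2}$ do not depend on $\tau$, and $\sum_jj\eta_j<\infty$. We fix $j_0$ once and for all such that
\[
\lambda_j^2\tau\leq1\ \text{ for }j\geq j_0,\qquad\sum_{j\geq j_0}\eta_j\leq\tfrac12 .
\]
Let $\tau\leq\min\{\tau_0,1/j_0\}$. By Proposition~\ref{prop:cover}, there is a set $S\subset M$ of at most $C\tau^{-k/2}$ pairwise inequivalent points that is $\frac12\epsilon_0\sqrt\tau$-dense for $\rbar$. The union of their classes is $\frac12\epsilon_0\sqrt\tau$-dense for $\rho$, so it contains a finite $\epsilon_0\sqrt\tau$-dense set $F$. Take the measures $\Pi_y$ of Lemma~\ref{lem:jump} for this $F$.

Our chain has state space $S$ and inherits the observable. It jumps at rate $1/\tau$ with the probabilities
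\[
\Pi(a,b)=\Pi_a([b]).
\]
For an invariant function $f$ we have $\Pi f(a)=\Pi_af$. Also $Q_t=\EE\,\Pi^J$, where $J$ is Poisson with mean $t/\tau$.

\begin{proposition}\label{prop:key}
For $x\in M$, $a\in S$ and $0\leq t\leq1$, viewing $Q_t(a)$ as a measure on $M$,
\[
W(\rbar^2)(P_t(x),Q_t(a))\leq e^{Ct}\,\rbar(x,a)^2+C\tau .
\]
\end{proposition}

\begin{proof}
Fix $\phi\in\cA$ and its potential $\psi$. By~\eqref{eq:duality} on $M/{\sim}$, it suffices to bound $Q_t\psi(a)-P_t\phi(x)$.

\emph{One jump.} Let $j_0\leq j\leq3/\tau$ and $y\in M$. By Lemma~\ref{lem:tails}, we can apply Lemma~\ref{lem:jump}(a) to $q_j(\cdot,w)$ for each $w$. This shows that
\[
\omega=\Pi_yK_j-(1-\eta_j)K_{j+1}(y)
\]
is a \emph{positive} measure, and its mass is $\eta_j$. With $f$ as in~\eqref{eq:touch}, we get $\omega\psi\leq\eta_j\psi(y)+\omega f$. By Lemma~\ref{lem:jump}(b), Proposition~\ref{prop:heat}(4) and the bound $|P_sf(y)|\leq Cs$,
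\[
\omega f=\bigl(\Pi_yK_jf-P_\tau K_jf(y)\bigr)+\eta_jK_{j+1}f(y)\leq C\tau^{5/2}+C\tau j\eta_j .
\]
Let $K_0$ denote the identity. All the functions $K_j\psi$ are invariant, so on $S$ we have
\begin{align}
\Pi K_j\psi&\leq(1-\eta_j)K_{j+1}\psi+\eta_jK_0\psi+C\tau^{5/2}+C\tau j\eta_j,\label{eq:advance}\\
\Pi K_0\psi&\leq\theta K_{j_0}\psi+(1-\theta)K_0\psi+C\tau,\label{eq:start}
\end{align}
where the second line is Lemma~\ref{lem:jump}(c).

\emph{Many jumps.} We read these coefficients as the transition probabilities of an auxiliary Markov chain $(I_i)$ on $\{0\}\cup\{j_0,j_0+1,\dots\}$, started at $0$. From $0$ it moves to $j_0$ with probability $\theta$, and otherwise stays. From $j\geq j_0$ it falls to $0$ with probability $\eta_j$, and otherwise moves to $j+1$.

Each departure from $0$ is the last one with probability at least $\frac12$. So on average each $j\geq j_0$ is visited at most twice, and $0$ at most $2/\theta$ times. The time $\ell$ of the last visit to $j_0$ satisfies $\EE\ell\leq2/\theta+2\sum_jj\eta_j$. Since $|I_i-i|\leq j_0+\ell$, we get $\EE|I_i-i|\leq C$ for all $i$.

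Let $i\leq2/\tau$. Up to time $i$ the auxiliary chain stays below $3/\tau$, so we can iterate~\eqref{eq:advance} and~\eqref{eq:start}. The expected sum of the error terms is at most $Ci\tau^{5/2}+C\tau(2/\theta+2\sum_jj\eta_j)\leq C\tau$. Therefore
\[
\Pi^i\psi(a)\leq\EE\,K_{I_i}\psi(a)+C\tau=\EE\,P_{\tau\sigma_i}\psi(a)+C\tau,
\]
where $\sigma_i=(I_i+U)\one_{I_i\neq0}$ with $U$ independent of $I_i$. Note that $\EE(\sqrt{\sigma_i}-\sqrt i)^2\leq\EE|\sigma_i-i|\leq C$.

\emph{Paying for the change of time.} As $P_t\phi$ is invariant, we may assume that $\rho(x,a)=\rbar(x,a)$. Since $\psi(z)-\phi(w)\leq\rho(w,z)^2$, Proposition~\ref{prop:transport}(2) bounds $P_s\psi(a)-P_t\phi(x)$ for every $s$. Taking $s=\tau\sigma_i$ and averaging gives
\[
\Pi^i\psi(a)-P_t\phi(x)\leq(1+Ct)\rbar(x,a)^2+C\tau+C(\sqrt{i\tau}-\sqrt t)^2
\]
for $i\leq2/\tau$. The same holds for $i>2/\tau$, because the left-hand side is at most $(\diam M)^2$ while $\sqrt{i\tau}-\sqrt t\geq\sqrt2-1$. It remains to average over $i=J$. For $t=0$ we have $J=0$, and for $t>0$,
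\[
\EE(\sqrt{J\tau}-\sqrt t)^2\leq\EE(J\tau-t)^2/t=\tau .\qedhere
\]
\end{proof}

\subsection{From one modality to all depths}

\begin{theorem}\label{thm:upper}
For every $N\geq1$ there is a chain with at most $N$ states such that, for each $x\in M$, some state $\hat a$ satisfies
\[
\delta_n(x,\hat a)\leq C\sqrt n\,N^{-1/k}\qquad\text{for all }n\geq1 .
\]
\end{theorem}

\begin{proof}
Consider the chain above. Let $C_2$ and $C_3$ be the constants in Lemma~\ref{lem:equidistant} and Proposition~\ref{prop:key}. Fix $n$ and put $\gamma_n=\max_{a\in S}\delta_n(a,\hat a)$. We claim that for $i\leq n$, $r\in[0,1]$, $x\in M$ and $a\in S$,
\begin{equation}\label{eq:induction}
\delta_i(x,\hat a)\leq C_2\,e^{C_3r/2}\bigl(\rbar(x,a)^2+C_3i\tau\bigr)^{1/2}+c^r\gamma_n .
\end{equation}
This is clear for $i=0$. Assume it for some $i<n$. We have to bound $c^tW(\delta_i)(P_t(x),Q_t(\hat a))$, for every $t$, by the right-hand side of~\eqref{eq:induction} at $i+1$.

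If $t\leq r$, integrate the hypothesis for $r-t$ against the coupling of Proposition~\ref{prop:key}. By Jensen's inequality,
\[
W(\delta_i)(P_t(x),Q_t(\hat a))\leq C_2\,e^{C_3(r-t)/2}\bigl(e^{C_3t}\rbar(x,a)^2+C_3(i+1)\tau\bigr)^{1/2}+c^{r-t}\gamma_n .
\]
Multiplying by $c^t$ gives the required bound.

If $t>r$, then~\eqref{eq:step} and duality give
\[
c^tW(\delta_i)(P_t(x),Q_t(\hat a))\leq c^rW(\delta_{i+1})(P_r(x),Q_r(\hat a)).
\]
By the triangle inequality, $\delta_{i+1}(z,\hat b)\leq C_2\rbar(z,b)+\gamma_n$. Proposition~\ref{prop:key} at time $r$ now bounds the right-hand side by $C_2(e^{C_3r}\rbar(x,a)^2+C_3\tau)^{1/2}+c^r\gamma_n$. This proves~\eqref{eq:induction}.

Taking $i=n$, $r=1$ and $x=a$ gives $\gamma_n\leq C\sqrt{n\tau}+c\gamma_n$, hence $\gamma_n\leq C\sqrt{n\tau}$. For an arbitrary $x$, let $a\in S$ be nearest to $x$ for $\rbar$. Then $\delta_n(x,\hat a)\leq C_2\rbar(x,a)+\gamma_n\leq C\sqrt{n\tau}$. For large $N$, we take $\tau$ to be a constant times $N^{-2/k}$, so that $|S|\leq N$. For bounded $N$, the statement follows from $\delta_n\leq1$.
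\end{proof}

\section{No smaller chain is possible}
\label{sec:lower}

Suppose that a chain is $\epsilon$-close to the diffusion at depth $n$. We couple the two along about $n$ short steps and compare two martingales, as in Theorem~\ref{thm:nogo}. In most steps their increments differ by only about $\epsilon/\sqrt n$. The increment of the diffusion has a density, so the chain must have states at spacing $\epsilon/\sqrt n$ around its current position. What remains is to show that this happens on a region of volume bounded below.

\subsection{Martingales cannot stay in a small set}

The following lemma is a discrete relative of Krylov's parabolic estimate~\cite{Kry}. Its proof adapts the slope-counting method of Aleksandrov and Tso~\cite{Tso}; for difference operators, see Kuo and Trudinger~\cite{KT}. We need a version with no Markov property and no upper bound on the size of the steps.

\begin{lemma}\label{lem:krylov}
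Let $(Z_j)_{j\leq m}$ be a martingale with values in $[0,1]^k$ and let $r>0$. For each $j<m$, let $A_j\in\cF_j$ be an event on which
\begin{enumerate}
\item $\EE[\langle v,Z_{j+1}-Z_j\rangle^+\mid\cF_j]\geq2r$ for every unit vector $v$, and
\item $Z_j$ lies in one of at most $K$ deterministic balls of radius $r$, which may depend on $j$.
\end{enumerate}
Then $\Gamma=\sum_j\PP(A_j)$ satisfies $\Gamma^{k+1}\leq2(4\sqrt k)^k\,mKr^{-k}$.
\end{lemma}

\begin{proof}
Let $U_j=\EE[\sum_{i=j}^{m-1}\one_{A_i}\mid\cF_j]$, so that $U_m=0$ and $\EE U_0=\Gamma$. For $p\in\R^k$, define
\[
H_j(p)=\esssup\,(U_j-\langle p,Z_j\rangle),
\]
which is continuous in $p$. Since $|Z_j|\leq\sqrt k$,
\begin{equation}\label{eq:drop}
H_0(p)-H_m(p)\geq\Gamma-2\sqrt k\,|p|\geq\Gamma/2\qquad\text{for }|p|\leq\Gamma/(4\sqrt k).
\end{equation}

Fix $j<m$. The variable $\Theta_p=H_{j+1}(p)+\langle p,Z_{j+1}\rangle-U_{j+1}$ is almost surely non-negative, and
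\[
\EE[\Theta_p\mid\cF_j]=H_{j+1}(p)-(U_j-\langle p,Z_j\rangle)+\one_{A_j}.
\]
It follows that $H_j\leq H_{j+1}+1$. It also follows that if $H_j(p)>H_{j+1}(p)$, then $\EE[\Theta_p\mid\cF_j]<\one_{A_j}$ with positive probability. In that case, for one of the $K$ balls $B$, the event
\begin{equation}\label{eq:contact}
A_j\cap\{Z_j\in B\}\cap\{\EE[\Theta_p\mid\cF_j]<1\}
\end{equation}
has positive probability. We then say that $p$ \emph{touches} $B$.

Let $p$ and $p'$ touch the same ball $B$, with centre $w$. We have $\Theta_p-\Theta_{p'}=\ell(Z_{j+1})$ for a deterministic affine function $\ell$ with gradient $p-p'$. Exchanging $p$ and $p'$ if necessary, we may assume $\ell(w)\geq0$. On $\{Z_j\in B\}$,
\[
\Theta_p\geq\ell(Z_{j+1})^+\geq\langle p-p',Z_{j+1}-w\rangle^+\geq\langle p-p',Z_{j+1}-Z_j\rangle^+-r|p-p'| .
\]
Taking conditional expectations on the event~\eqref{eq:contact} gives $1>r|p-p'|$.

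So $\{H_j>H_{j+1}\}$ is covered by $K$ balls of radius $1/r$, and $H_j-H_{j+1}\leq1$ there. Integrating~\eqref{eq:drop} over $|p|\leq\Gamma/(4\sqrt k)$ and dividing by the volume of the unit ball, we obtain
\[
\frac\Gamma2\Bigl(\frac{\Gamma}{4\sqrt k}\Bigr)^k\leq mKr^{-k}.\qedhere
\]
\end{proof}

\subsection{Coordinates of bounded depth}

An arbitrary chain has no position in $M$. We give it one by using coordinates that are visible at a bounded depth.

\begin{lemma}\label{lem:coordinates}
There are an integer $n_1$, functions $g_1,\dots,g_k\in\cH(\delta_{n_1})$ on $M$, a non-empty open set $O\subset M$ and constants $T,\beta,\kappa_0,\tau_1>0$ with the following property. Let $u_s=(P_sg_1,\dots,P_sg_k)$. If $z\in O$, $\tau\leq\tau_1$, $T\leq s<s+\tau\leq T+\beta$ and $X$ has law $P_\tau(z)$, then the law of $u_s(X)-u_{s+\tau}(z)$ is at least $\kappa_0$ times the uniform distribution on $B(0,\sqrt\tau)\subset\R^k$.
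\end{lemma}

\begin{proof}
By Proposition~\ref{prop:heat}(4), the gradients $\nabla P_Tf_i(x_0)$ are independent for some $T>0$. The operator $P_T$ is bounded from $C^0$ to $C^1$. By Lemma~\ref{lem:algebra}, we can therefore keep this independence while replacing the $f_i$ by functions that are Lipschitz for some $\delta_{n_1}$. An affine rescaling gives $g_i\in\cH(\delta_{n_1})$.

Choose a smooth $v:M\to\R^{d-k}$ such that $\Psi_s=(u_s,v)$ has an invertible differential at $x_0$ when $s=T$. By the inverse function theorem with a parameter, there are $\beta>0$ and a neighbourhood $O$ of $x_0$ such that the following holds for $s\in[T,T+\beta]$ and $z\in O$. On a ball of fixed radius around $\Psi_s(z)$, the map $\Psi_s$ has a uniformly bi-Lipschitz local inverse that sends the centre to $z$.

By Proposition~\ref{prop:heat}(2), for small $\tau$ the law of $\Psi_s(X)$ is then at least $\kappa\tau^{-d/2}$ times Lebesgue measure on $B(\Psi_s(z),3\sqrt\tau)$. Since $|u_{s+\tau}(z)-u_s(z)|\leq C\tau$, this ball contains $B(u_{s+\tau}(z),\sqrt\tau)\times B(v(z),\sqrt\tau)$. We conclude by integrating out the last $d-k$ coordinates.
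\end{proof}

\subsection{Counting the states}

\begin{theorem}\label{thm:lower}
There are $n_0$ and $\kappa>0$ such that, for all $n\geq n_0$, all $x\in M$ and every state $a$ of every chain with $N$ states,
\[
\delta_n(x,a)\geq\kappa\min\{1,\sqrt n\,N^{-1/k}\}.
\]
\end{theorem}

\begin{proof}
Put $m=n-n_1-2$ and $\tau=\beta/m$. Choose $n_0$ such that $m\geq n/2$ and $\tau\leq\tau_1$ for $n\geq n_0$. Let $\epsilon>\delta_n(x,a)$.

\emph{Two martingales.} Extend each $g_i$ to a member of $\cH(\delta_{n_1})$ on $M\sqcup S$, by setting
\[
g_i(b)=\min\Bigl\{1,\ \inf_{z\in M}\bigl(g_i(z)+\delta_{n_1}(z,b)\bigr)\Bigr\}\qquad(b\in S).
\]
On $S$, let $u_s=(Q_sg_1,\dots,Q_sg_k)$. Apply Lemma~\ref{lem:grid} to the times $0,1,1+\tau,\dots,1+m\tau$. We relabel so that $(X_j,Y_j)$ and $\cF_j$ refer to the time $1+j\tau$. Then
\[
G_j=u_{T+\beta-j\tau}(X_j),\qquad Z_j=u_{T+\beta-j\tau}(Y_j)\qquad(0\leq j\leq m)
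\]
are martingales in $[0,1]^k$. Each $Z_j$ takes its values in a deterministic set $\Sigma_j$ of at most $N$ points. By~\eqref{eq:step}, the coordinates of $c^Tu_T$ lie in $\cH(\delta_{n_1+1})$. We have used $m+1=n-(n_1+1)$ steps, so
\[
\EE|G_m-Z_m|\leq\sqrt k\,c^{-(1+\beta+T)}\delta_n(x,a)\leq C\epsilon .
\]

\emph{Many steps are accurate.} Let $D_j=(G_{j+1}-G_j)-(Z_{j+1}-Z_j)$. For a constant $A\geq1$, put $\eta=A^2\epsilon/\sqrt m$. Applying~\eqref{eq:burkholder} to each coordinate of $G-Z$ shows that $\sum_j|D_j|^2\leq A^2\epsilon^2$ outside an event of probability $C/A$. When this inequality holds, at most $m/A^2$ indices satisfy $|D_j|>\eta$. Hence
\begin{equation}\label{eq:few}
\sum_{j<m}\PP(|D_j|>\eta)\leq Cm/A .
\end{equation}
Let $\vartheta$ be the fraction of the unit ball of $\R^k$ on which the first coordinate is at least $\frac12$, and let $\alpha=\kappa_0\vartheta/2$. Define
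\[
A_j=\{X_j\in O\}\cap\{\PP(|D_j|>\eta\mid\cF_j)\leq\alpha\}.
\]
The heat kernel is bounded below at times in $[1,1+\beta]$, so $\PP(X_j\in O)\geq\kappa_1$ for a constant $\kappa_1>0$. By~\eqref{eq:few} and Markov's inequality, we can fix the constant $A$ so that
\begin{equation}\label{eq:many}
\sum_{j<m}\PP(A_j)\geq\kappa_1m/2 .
\end{equation}
If $\eta>\sqrt\tau/4$, then $\epsilon>\sqrt\beta/(4A^2)$, which is a bound of the required form. So assume that $\eta\leq\sqrt\tau/4$.

\emph{An accurate step needs many states.} Condition on $\cF_j$ and work on $A_j$. By Lemma~\ref{lem:coordinates}, the law of
\[
Z_j+(G_{j+1}-G_j)=Z_{j+1}+D_j
\]
is at least $\kappa_0$ times the uniform distribution on $B(Z_j,\sqrt\tau)$. Also $|D_j|\leq\eta$ except with probability $\alpha$. This has two consequences.

First, for a unit vector $v$, we have $\langle v,Z_{j+1}-Z_j\rangle\geq\sqrt\tau/4$ with probability at least $\kappa_0\vartheta-\alpha=\alpha$. So the first hypothesis of Lemma~\ref{lem:krylov} holds with $r=\alpha\sqrt\tau/8$.

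Second, the points farther than $\eta$ from $\Sigma_{j+1}$ fill at most a fraction $\alpha/\kappa_0\leq\frac12$ of $B(Z_j,\sqrt\tau)$. Comparing volumes, $Z_j$ belongs to the deterministic set
\[
\Bigl\{z\in\R^k:\ \bigl|\Sigma_{j+1}\cap B(z,2\sqrt\tau)\bigr|\geq\tfrac12(\sqrt\tau/\eta)^k\Bigr\}.
\]
Take a maximal $r$-separated subset of this set. Each point of $\Sigma_{j+1}$ is within $2\sqrt\tau$ of at most $C$ of its points. By double counting, the subset has at most $K=CN(\eta/\sqrt\tau)^k$ points. The balls of radius $r$ around them give the second hypothesis of Lemma~\ref{lem:krylov}.

That lemma and~\eqref{eq:many} now yield
\[
(\kappa_1m/2)^{k+1}\leq CmN\eta^k\tau^{-k}\leq Cm^{k+1}N\eta^k .
\]
So $\eta\geq\kappa N^{-1/k}$, that is, $\epsilon\geq\kappa\sqrt m\,N^{-1/k}$. Letting $\epsilon$ decrease to $\delta_n(x,a)$ concludes the proof.
\end{proof}

\section{The optimal error}
\label{sec:main}

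Theorems~\ref{thm:upper} and~\ref{thm:lower}, together with $\delta_n\leq1$, give our main result.

\begin{theorem}\label{thm:main}
Consider an elliptic diffusion of behavioural dimension $k$ and a discount factor $0<c<1$. There are $n_0$ and $\kappa,C>0$ such that, for all $x\in M$, $N\geq1$ and $n\geq n_0$,
\[
\kappa\min\{1,\sqrt n\,N^{-1/k}\}\ \leq\ \err_n(x,N)\ \leq\ C\min\{1,\sqrt n\,N^{-1/k}\}.
\]
For each $N$, a single chain attains the upper bound for all $x$ and all $n\geq1$.
\end{theorem}

In particular, every chain with $N$ states is separated from the diffusion, by a constant amount, by some formula of depth $O(N^{2/k})$. Formulas of depth $o(N^{2/k})$ cannot separate the chain of Section~\ref{sec:upper} in this way.

In discrete time, the discount is charged at every modality. In $\dbar$ it is charged only for elapsed time, so arbitrarily many modalities fit into a short interval at no extra cost. Theorem~\ref{thm:main} says how much has to be charged for depth. For $\alpha>0$, define
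\[
\delta^{(\alpha)}(x,y)=\sup_{n\geq1}\frac{\delta_n(x,y)}{n^\alpha}
=\sup_{f\in\Lambda}\frac{|f(x)-f(y)|}{\max\{1,\operatorname{depth}f\}^\alpha},
\]
where the second equality is Lemma~\ref{lem:depth}.

\begin{corollary}\label{cor:metric}
The pseudometric $\delta^{(\alpha)}$ is continuous and has the same kernel as $\dbar$. Every state of every diffusion is a $\delta^{(\alpha)}$-limit of states of finite chains. For an elliptic diffusion, the least $\delta^{(\alpha)}$-distance to a chain with at most $N$ states is of order
\[
N^{-1/k}\quad\text{if }\alpha\geq\tfrac12,\qquad\qquad N^{-2\alpha/k}\quad\text{if }\alpha<\tfrac12,
\]
with constants that may also depend on $\alpha$.
\end{corollary}

\begin{proof}
The terms with $n>n'$ are at most $(n')^{-\alpha}$, so $\delta^{(\alpha)}$ is a uniform limit of continuous pseudometrics. It vanishes exactly when all the $\delta_n$ do. Since $\delta^{(\alpha)}\leq\max\{\delta_{n'},(n')^{-\alpha}\}$, Proposition~\ref{prop:fixed} gives the approximation by finite chains.

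In the elliptic case, Theorem~\ref{thm:upper} bounds the distance by $C\sup_nn^{-\alpha}\min\{1,\sqrt n\,N^{-1/k}\}$, which has the stated order. For the lower bound, apply Theorem~\ref{thm:lower} with $n=n_0$ if $\alpha\geq\frac12$, and with $n=\max\{n_0,\lceil N^{2/k}\rceil\}$ otherwise.
\end{proof}

\section{Conclusion}

We have determined how well finite chains can imitate a diffusion in the logic $\Lambda$. The fixpoint pseudometric $\dbar$ keeps every diffusion with a random observable away from all finite chains, so it cannot certify an arbitrarily accurate finite model. Its finite stages can. For elliptic diffusions, accuracy $\epsilon$ at depth $n$ costs $\Theta((\sqrt n/\epsilon)^k)$ states, where $k$ is the dimension of the space of behaviours. The pseudometric $\delta^{(1/2)}$ keeps the logic and the equivalence of $\dbar$, and restores the approximation theorem at the optimal rate.

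The sharp result uses both compactness and ellipticity, and our proofs do not give explicit values for its constants or for $n_0$. Diffusions on non-compact spaces, such as the Ornstein--Uhlenbeck process, are covered only by Section~\ref{sec:general} and the qualitative part of Corollary~\ref{cor:metric}. We expect the same rate for that process, with a mesh that coarsens towards infinity. For degenerate diffusions we do not know the right exponent. It would also be interesting to find the corresponding rate for the finite stages of the trajectory pseudometric.

\begin{thebibliography}{99}
\small

\bibitem{Ash} R.~B. Ash. \emph{Real Analysis and Probability}. Academic Press, 1972.

\bibitem{BBPSZ} D.~Bartl, M.~Beiglb\"ock, G.~Pammer, S.~Schrott and X.~Zhang. The Wasserstein space of stochastic processes in continuous time. arXiv:2501.14135, 2025.

\bibitem{BA} G.~Ben Arous. D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique hors du cut-locus. \emph{Ann. Sci. \'Ecole Norm. Sup.} 21, 1988.

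\bibitem{BC} C.~Bertucci and A.~Cecchin. Mean field games master equations: from discrete to continuous state space. arXiv:2207.03191, 2022.

\bibitem{vBW} F.~van Breugel and J.~Worrell. A behavioural pseudometric for probabilistic transition systems. \emph{Theoret. Comput. Sci.} 331, 2005.

\bibitem{Bur} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 1973.

\bibitem{CCP23} L.~Chen, F.~Clerc and P.~Panangaden. Behavioural pseudometrics for continuous-time diffusions. arXiv:2312.16729, 2023.

\bibitem{CCP25a} L.~Chen, F.~Clerc and P.~Panangaden. A behavioural pseudometric for continuous-time Markov processes. In \emph{FoSSaCS}, 2025. arXiv:2501.13008.

\bibitem{CCP25b} L.~Chen, F.~Clerc and P.~Panangaden. Two behavioural pseudometrics for continuous-time Markov processes. arXiv:2511.21621, 2025.

\bibitem{CW} M.-F. Chen and F.-Y. Wang. General formula for lower bound of the first eigenvalue on Riemannian manifolds. \emph{Sci. China Ser. A} 40, 1997.

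\bibitem{Cra} M.~Cranston. Gradient estimates on manifolds using coupling. \emph{J. Funct. Anal.} 99, 1991.

\bibitem{DGJP03} J.~Desharnais, V.~Gupta, R.~Jagadeesan and P.~Panangaden. Approximating labelled Markov processes. \emph{Inform. and Comput.} 184, 2003.

\bibitem{DGJP04} J.~Desharnais, V.~Gupta, R.~Jagadeesan and P.~Panangaden. Metrics for labelled Markov processes. \emph{Theoret. Comput. Sci.} 318, 2004.

\bibitem{FPP} N.~Ferns, P.~Panangaden and D.~Precup. Bisimulation metrics for continuous Markov decision processes. \emph{SIAM J. Comput.} 40, 2011.

\bibitem{GL} S.~Graf and H.~Luschgy. \emph{Foundations of Quantization for Probability Distributions}. Springer, 2000.

\bibitem{HY} X.~He and F.~Yuan. Approximating It\^o processes in adapted Wasserstein distance with finite support laws. arXiv:2611.22282, 2026.

\bibitem{Hsu} E.~P. Hsu. Estimates of derivatives of the heat kernel on a compact Riemannian manifold. \emph{Proc. Amer. Math. Soc.} 127, 1999.

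\bibitem{Ken} W.~S. Kendall. Nonnegative Ricci curvature and the Brownian coupling property. \emph{Stochastics} 19, 1986.

\bibitem{Kry} N.~V. Krylov. Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation. \emph{Siberian Math. J.} 17, 1976.

\bibitem{KT} H.-J. Kuo and N.~S. Trudinger. On the discrete maximum principle for parabolic difference operators. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 27, 1993.

\bibitem{KD} H.~J. Kushner and P.~Dupuis. \emph{Numerical Methods for Stochastic Control Problems in Continuous Time}. Second edition, Springer, 2001.

\bibitem{Kuw} K.~Kuwada. Space-time Wasserstein controls and Bakry--Ledoux type gradient estimates. \emph{Calc. Var. Partial Differential Equations} 54, 2015. arXiv:1308.5471.

\bibitem{LS} K.~G. Larsen and A.~Skou. Bisimulation through probabilistic testing. \emph{Inform. and Comput.} 94, 1991.

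\bibitem{LMR} S.~Lin, R.~A.~E. Mendes and M.~Radeschi. Manifold submetries from compact homogeneous spaces. arXiv:2512.16606, 2025.

\bibitem{MR} R.~A.~E. Mendes and M.~Radeschi. Laplacian algebras, manifold submetries, and the inverse invariant theory problem. \emph{Geom. Funct. Anal.} 30, 2020.

\bibitem{Mol} S.~A. Molchanov. Diffusion processes and Riemannian geometry. \emph{Russian Math. Surveys} 30, 1975.

\bibitem{NS} R.~W. Neel and L.~Sacchelli. Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges. arXiv:2012.12888.

\bibitem{PS} G.~Pag\`es and A.~Sagna. Improved error bounds for quantization based numerical schemes for BSDE and nonlinear filtering. \emph{Stochastic Process. Appl.} 128, 2018.

\bibitem{PP} G.~Ch. Pflug and A.~Pichler. Approximation of multistage stochastic processes. arXiv:2611.35763, 2026.

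\bibitem{ST} D.~W. Stroock and J.~Turetsky. Upper bounds on derivatives of the logarithm of the heat kernel. \emph{Comm. Anal. Geom.} 6, 1998.

\bibitem{Tch} V.~Tchakaloff. Formules de cubatures m\'ecaniques \`a coefficients non n\'egatifs. \emph{Bull. Sci. Math.} 81, 1957.

\bibitem{Tso} K.~Tso. On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations. \emph{Comm. Partial Differential Equations} 10, 1985.

\bibitem{Var} S.~R.~S. Varadhan. On the behavior of the fundamental solution of the heat equation with variable coefficients. \emph{Comm. Pure Appl. Math.} 20, 1967.

\bibitem{Vil} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Wang} F.-Y. Wang. \emph{Analysis for Diffusion Processes on Riemannian Manifolds}. World Scientific, 2014.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:background}}
\label{app:background}

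\begin{proof}[Proof of Proposition~\ref{prop:heat}]
Item (1) is Varadhan's formula~\cite{Var}. We use two further classical facts~\cite{Mol,BA}. For $t$ below some $t_0>0$:
\begin{itemize}
\item if $\rho\leq r_0$, then $p_t(x,y)=t^{-d/2}e^{-\rho^2/4t}a_t(x,y)$, where $a_t\geq\kappa$ and the $x$-derivatives of $a_t$ of orders $0$ to $6$ are uniformly bounded;
\item if $\rho\geq r_0$, then $|\nabla_x^lp_t(x,y)|\leq e^{-r_0^2/5t}$ for $0\leq l\leq6$.
\end{itemize}
All three statements are proved for general $\Delta+V$ in~\cite[Theorems 1.2 and 1.4]{NS}, with derivatives in the second variable. On a compact manifold the variables can be exchanged. Indeed, if $\pi$ is the smooth positive invariant density, then $\pi(x)p_t(x,y)/\pi(y)$ is the transition density from $y$ to $x$ for $\Delta-V+2\nabla\log\pi$.

Item (2) follows from the two facts when $t$ is small. For the other times it follows from continuity and from $p_t\geq\min p_s$ for $t\geq s$.

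Item (3) is in~\cite{Hsu,ST} when $V=0$. In general, for small $t$ and $\rho\leq r_0$, it follows by differentiating the first fact, since $|\nabla\rho^2|=2\rho$ and the higher derivatives of $\rho^2$ are bounded. For $\rho>r_0$ we follow Molchanov and write
\[
\nabla_x^lp_t(x,y)=\int\nabla_x^lp_{\alpha t}(x,z)\,p_{(1-\alpha)t}(z,y)\,\dee z,
\]
where $\alpha\in(0,1)$ is fixed with $r_0^2/(5\alpha)>(\diam M)^2$. The points with $\rho(x,z)\leq r_0$ contribute at most $Ct^{-l}p_t(x,y)$. The others contribute at most $Ct^{-d/2}e^{-r_0^2/(5\alpha t)}$, which by (1) is less than $p_t(x,y)$ for small $t$. So (3) holds for all $t$ up to some $t_1>0$. For $t>t_1$, the bound $|\nabla_x^lp_{t_1}|\leq Cp_{t_1}$ passes to $p_t$ by the Chapman--Kolmogorov equation.

For (4), elliptic regularity gives
\[
\|P_tf\|_{C^6}\leq C\sum_{i\leq4}\|L^iP_tf\|_\infty\leq C\sum_{i\leq4}\|L^if\|_\infty\leq C\|f\|_{C^8}.
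\]
This bound upgrades the uniform convergence $P_tf\to f$ to convergence in $C^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
By compactness, $\mathrm{Ric}-\nabla V-V\otimes V\geq-K$ as quadratic forms, for some $K>0$.

(1) In the reflection coupling~\cite{Ken,Cra} (see also~\cite[Section 2.3]{Wang}), the distance $\rho_t$ satisfies $\dee\rho_t\leq2\sqrt2\,\dee b_t+K\rho_t\,\dee t$ until the two copies meet, where $b$ is a Brownian motion. Afterwards they move together. As in~\cite{CW}, we compose the distance with a concave function. The function $\varphi(r)=\int_0^re^{-Ku^2/8}\,\dee u$ is increasing and concave, and $4\varphi''+Kr\varphi'=0$. So $\varphi(\rho_t)$ is a supermartingale, and we take $\rho'=\varphi\circ\rho$.

(2) Let $I$ be the interval between $s$ and $t$. Under the curvature bound above, \cite[Theorem 2.6]{Kuw} with exponent $2$ and dimension parameter $d+1$ implies
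\[
W(\rho^2)(P_t(x),P_s(y))\leq e^{2K\max\{s,t\}}\rho(x,y)^2+\Bigl(\int_I\sqrt{\frac{(d+1)K}{1-e^{-2Kr}}}\ \dee r\Bigr)^2 .
\]
The cases $s=t$ and $st=0$ follow by continuity. If $s\leq4$, the integral is at most $C|\sqrt s-\sqrt t|$ and the exponential is at most $1+C(s+t)$. We conclude using $s\leq2t+2(\sqrt s-\sqrt t)^2$ and the boundedness of $\rho$. If $s>4$, then $\sqrt s-\sqrt t\geq1$ and the claim is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:semiconcave}]
Fix $\alpha\in(0,1)$ with $\alpha\diam M\leq r_0/2$. Fix a smooth function $\chi$ that is the identity on $[0,r_0^2/4]$, is constant on $[r_0^2,\infty)$, and satisfies $\chi(r)\geq r$ on $[0,(\diam M)^2]$. Let $w'$ lie on a minimal geodesic from $y$ to $w$, with $\rho(y,w')=\alpha\rho(y,w)$. By the triangle inequality and convexity,
\[
\rho(w,z)^2\leq\frac{\rho(w,w')^2}{1-\alpha}+\frac{\chi(\rho(w',z)^2)}{\alpha},
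\]
with equality at $z=y$. Let $f(z)$ be the right-hand side minus $\rho(w,y)^2$. Its $C^8$ norm is bounded uniformly because $\chi\circ\rho^2$ is smooth on $M\times M$.
\end{proof}

\section{Proof for Section~\ref{sec:processes}}
\label{app:processes}

\begin{proof}[Proof of Lemma~\ref{lem:depth}]
We follow the proof of the logical characterization in~\cite{CCP23} and keep track of the depth. By structural induction and~\eqref{eq:step}, formulas of depth at most $n$ lie in $\cH(\delta_n)$. This gives one inequality. We prove the other by induction on $n$, the case $n=0$ being given by the formula $\obs$.

Let $h\in\cH(\delta_n)$, and let $z,z'$ satisfy $h(z)\geq h(z')$. By the induction hypothesis, for each $\epsilon>0$ some formula $f$ of depth at most $n$ has $f(z)-f(z')\geq h(z)-h(z')-\epsilon$. Choose rationals $p,q,r\in[0,1]$ within $\epsilon$ of $f(z')$, $h(z)-h(z')$ and $h(z')$ respectively. The function $\min\{1,\min\{f\ominus p,q\}+r\}$ is expressible at depth $n$, and is within $4\epsilon$ of $h$ at both $z$ and $z'$.

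The formulas of depth at most $n$ form a lattice of continuous functions. By the lattice form of the Stone--Weierstrass theorem~\cite[Lemma A.7.2]{Ash}, they therefore approximate $h$ uniformly on compact sets. By tightness, $c^t|P_th(x)-P_th(y)|$ is at most the supremum over formulas of depth at most $n+1$. This holds first for rational $t$, and then for all $t$ by continuity. Taking the supremum over $h$ and $t$ completes the induction.
\end{proof}

\end{document}
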